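\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Indefinite fractional problems with arbitrary weights]{The sharp exponent for a priori bounds in indefinite fractional diffusion problems\\ with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
$$\Ds u=\la u+a(x)u^p$$
in a bounded smooth domain of $\R^N$, $N\ge2$, with zero exterior data, where $s\in(0,1)$, $p$ is subcritical and $a$ changes sign. Nothing is assumed on the shape of the zero set of $a$ or on the rate at which $a$ vanishes. We prove that a priori bounds hold for all $C^\al$ weights without zeros on the boundary if and only if
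$$p\le 1+\frac{2s+\min\{\al,2\}}{N}.$$
When boundary zeros are allowed, $\min\{\al,2\}$ becomes $\min\{\al,1\}$. In particular, if $N(1-s)\ge 2s(1+s)$, the whole subcritical range is covered for every $C^2$ weight without boundary zeros. For the Laplacian the corresponding statement is false for every subcritical $p>1$. We also obtain universal interior estimates and existence of solutions.
\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this paper is to decide for which exponents the positive solutions of
\begin{equation}\label{P}
\begin{cases}
\Ds u=\la u+a(x)u^p&\text{in }\Om,\\
u=0&\text{in }\R^N\setminus\Om
\end{cases}
\end{equation}
obey a priori bounds when the sign-changing weight $a$ has an arbitrary zero set. Here
$$\Ds u(x)=c_{N,s}\,\mathrm{P.V.}\!\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,\qquad 0<s<1.$$
Throughout, $N\ge2$ and $\Om\subset\R^N$ is a bounded $C^\infty$ domain with outer unit normal $\nu$. We write $\la_1$ for the first eigenvalue of $\Ds$ in $\Om$, and $p_S=\frac{N+2s}{N-2s}$.

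\medskip

For positive weights the bounds follow from the blow-up method of Gidas and Spruck \cite{GS}. When $a$ changes sign, solutions may concentrate near $\{a=0\}$, and the limit equation depends on the way $a$ vanishes. For $s=1$, Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN} obtained bounds for $p<\frac{N+2}{N-1}$ when $\nabla a\neq0$ on the zero set, and Chen and Li \cite{CL} reached the Sobolev exponent. Amann and L\'opez-G\'omez \cite{ALG} and Du and Li \cite{DL} considered smooth nodal domains, with $a$ behaving like a power of the distance to their boundary. See \cite{LS} for bounds without a prescribed rate of decay, and \cite{F} for an obstruction arising at boundary zeros.

In the fractional setting, the Liouville theorem for $\Ds u=x_Nu^p$ is due to Chen and Zhu \cite{CZ} for $s\ge\frac12$. For all $s$, and more general monotone weights, it was proved by Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite{BDGQ} and by Chen, Li and Zhu \cite{CLZ}. The result closest to ours is in \cite{BDGQ}. It gives bounds for \eqref{P} for all $p<p_S$, provided that $\{a=0\}$ is a smooth hypersurface contained in $\Om$ and $a$ behaves like a signed power of the distance to it. The recent papers \cite{RMV}, on Pucci's operator, and \cite{WXY}, on polyharmonic operators, also deal with one-dimensional profiles of the weight.

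\medskip

We show that for $s<1$ all hypotheses of this kind can be removed up to an explicit exponent, and not beyond it. Set
$$p_\al=1+\frac{2s+\al}{N}.$$
For $0<\al\le\infty$, $C^\al(\Omb)$ is the usual H\"older space, or the space of $\al$ times continuously differentiable functions if $\al$ is an integer or $\infty$.

\begin{theorem}\label{th-main}
Let $1<p<p_S$ and $0<\al\le\infty$. Denote by $\mathcal A$ the class of weights $a\in C^\al(\Omb)$ which are positive somewhere and have no zeros on $\p\Om$.
\begin{itemize}
\item[(i)] If $p\le p_{\min\{\al,2\}}$, then for every $a\in\mathcal A$ the positive solutions of \eqref{P} with $\la$ in a bounded interval form a bounded subset of $L^\infty(\Om)$.
\item[(ii)] If $p>p_{\min\{\al,2\}}$, then for every $\la<\la_1$ there is $a\in\mathcal A$ for which \eqref{P} has positive solutions $u_k$ with $\|u_k\|_\infty\to\infty$.
\end{itemize}
If zeros on $\p\Om$ are allowed in the definition of $\mathcal A$, both assertions hold with $p_{\min\{\al,1\}}$ in place of $p_{\min\{\al,2\}}$.
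\end{theorem}

We have $p_2\ge p_S$ exactly when $N(1-s)\ge2s(1+s)$, which is the case for instance if $N\ge3$ and $s\le\frac12$. Then \emph{every} $C^2$ weight in $\mathcal A$ has a priori bounds in the whole subcritical range. It may have infinitely many nodal domains, vanish to infinite order, or vanish on a fractal set. Note also that in (ii) both $a$ and $\la$ are fixed.

Part (i) is a purely nonlocal phenomenon. For the Laplacian, no smoothness of $a$ and no closeness of $p$ to $1$ can replace the structural hypotheses.

\begin{theorem}\label{th-local}
Let $s=1$, $p>1$, $(N-2)p<N+2$ and $\la<\la_1$. There is $a\in C^\infty(\Omb)$, negative on $\p\Om$, for which the Dirichlet problem \eqref{P} has an unbounded sequence of positive solutions.
\end{theorem}

Our bounds do not use any variational structure. They apply to
\begin{equation}\label{G}
\Ds u=a(x)f(u)+g\quad\text{in }\Om,\qquad u\ge0\quad\text{in }\R^N,
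\end{equation}
under the following hypotheses (H), where $0<\al\le2$ and $K\ge1$:
\begin{itemize}
\item[(H1)] $\|a\|_{C^\al(\Omb)}\le K$ and $\max_{\Omb}a\ge1/K$.
\item[(H2)] $f\in C([0,\infty))$ and $f(t)/t^p\to1$ as $t\to\infty$.
\item[(H3)] $g$ is measurable and $-K(1+u)\le g\le K(1+u+\|u\|_{L^1(\Om)})$.
\end{itemize}
We call $u$ a \emph{Dirichlet solution} if, in addition, $u\in C(\R^N)$ and $u=0$ outside $\Om$. When $\al>1$ we shall also use the condition
\begin{itemize}
\item[(B)] $|a(x)|+|\nabla a(x)-t\nu(x)|\ge1/K$ for all $x\in\p\Om$ and $t\ge0$.
\end{itemize}
It holds for some $K$ if $a\ne0$ on $\p\Om$, and also if $0$ is a regular value of $a|_{\p\Om}$.

\begin{theorem}\label{th-bounds}
Assume {\rm (H)}, $1<p<p_S$ and $p\le p_\al$.
\begin{itemize}
\item[(i)] If $\al\le1$, or if $\al>1$ and {\rm (B)} holds, then every Dirichlet solution of \eqref{G} satisfies $\|u\|_\infty\le M$, where $M$ depends only on $N,s,p,\al,f,K,\Om$.
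\item[(ii)] Without {\rm (B)} and without prescribing exterior data, every solution of \eqref{G} is bounded on each compact set $\omega\subset\Om$ by a constant depending only on these quantities and on $\omega$.
\end{itemize}
\end{theorem}

For $\al\ge2$, the weights in Theorem \ref{th-main}(ii) have degenerate critical points on their zero set. This cannot be avoided.

\begin{theorem}\label{th-morse}
Let $1<p<p_S$ and assume {\rm (H)} with $\al=2$, and {\rm (B)}. If $D^2a$ is invertible wherever $a$ and $\nabla a$ both vanish, then the Dirichlet solutions of \eqref{G} are bounded by a constant depending only on $N,s,p,f,K,\Om$ and $a$.
\end{theorem}

As an application we obtain existence of solutions.

\begin{theorem}\label{th-exist}
Let $a$ and $p$ be as in Theorem \ref{th-bounds}{\rm (i)} or in Theorem \ref{th-morse}.
\begin{itemize}
\item[(i)] A continuum of positive solutions of \eqref{P} bifurcates from $(\la_1,0)$ and contains a solution for every $\la<\la_1$.
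\item[(ii)] Let $f$ satisfy {\rm (H2)} and $f(t)=o(t)$ as $t\to0$. Let $G$ be a continuous map from the nonnegative cone of $C(\Omb)$ into $C(\Omb)$ with $-Ku\le G(u)\le K(1+u+\|u\|_{L^1(\Om)})$. Suppose that, for some $\la<\la_1$, $\int_\Om uG(u)\le\la\int_\Om u^2$ whenever $\|u\|_\infty$ is small. Then \eqref{G} with $g=G(u)$ has a positive Dirichlet solution.
\end{itemize}
\end{theorem}

An example is $G(u)=\la u+\int_\Om J(\cdot,y)u(y)\,dy$, where $\la<\la_1$ and $J\ge0$ is small and continuous, but not necessarily symmetric.

\medskip

Let us describe the proofs. Because the operator is nonlocal, a single ball on which $a>0$ bounds the integral of $u$ over all of $\Om$. We then blow up at a maximum point, of height $M$. The length scale $r$ is not read from the equation: it is a radius at which the mean of $u$ has dropped to $M/2$. Thus $Mr^N\le C$. The rescaled weight has $C^\al$ seminorm of order $M^{p-1}r^{2s+\al}$, which tends to zero if $p<p_\al$. Whatever $a$ is, the limit weight is therefore affine, and a Liouville theorem applies. The endpoint $p=p_\al$ requires a second Liouville theorem, for integrable solutions. The exponent $p_0=1+2s/N$ appears for a related reason in the work of Chen and V\'eron \cite{CV} on singular solutions of $\Ds u+u^p=0$.

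For the counterexamples we place infinitely many small positive bumps along a line, or along $\p\Om$. We localize a solution at one of them by a penalization in the spirit of del Pino and Felmer \cite{dPF}. The main difficulty is that a very large solution acts on the other bumps through its tail. We control this by comparison with sums of the functions $|x-y|^{-\theta}$, $\theta=\frac{2s+\g}{p-1}$, which are locally integrable exactly when $p>p_\g$. The poles are selected one at a time, as concentration points are in \cite{DHR}.

\medskip

Section 2 contains the Liouville theorems and Section 3 the a priori bounds. The counterexamples are constructed in Section 4, and Section 5 deals with existence.

\section{The Liouville theorems}

We first fix some notation and recall the known results that we use. Set
$$\|u\|_*=\int_{\R^N}\frac{|u(x)|}{(1+|x|)^{N+2s}}\,dx.$$
A solution in an open set $U$ is a function $u$, continuous in $U$ and with $\|u\|_*<\infty$, which satisfies the equation in $\mathcal D'(U)$. The letters $c$ and $C$ denote positive constants.

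\begin{itemize}
\item[(R1)] Suppose $w$ is continuous in $B_2$, vanishes in $B_2\setminus U$, and $\Ds w=F$ in $U\cap B_2$. Then
$$\|w\|_{C^s(B_1)}\le C\big(\|F\|_{L^\infty(U\cap B_2)}+\|w\|_{L^\infty(B_2)}+\|w\|_*\big),$$
where $C$ depends on $N$, $s$ and the $C^2$ character of $\p U$, which may be empty.
\item[(R2)] If $\Ds w=F$ in $B_2$ and $\beta>0$, $2s+\beta$ are not integers, then $\|w\|_{C^{2s+\beta}(B_1)}\le C(\|F\|_{C^\beta(B_2)}+\|w\|_{L^\infty(B_2)}+\|w\|_*)$. In particular, solutions with locally H\"older right-hand side are classical.
\item[(L)] If $1<p<p_S$, the equation $\Ds v=v^p$ has no nontrivial, bounded, nonnegative solution $v\in C(\R^N)$, either in $\R^N$ or in a half-space with $v=0$ outside.
\end{itemize}
For (R1) and (R2) see \cite{RS} and \cite[Chapter 2]{FR}. For (L) see \cite{CLL,FW,ZCCY}.

Our limit problems have the form
\begin{equation}\label{lim}
\Ds v=h(x)v^p\quad\text{in }D,\qquad v=0\quad\text{in }\R^N\setminus D,
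\end{equation}
where $D$ is $\R^N$ or an open half-space with outer unit normal $\nu_D$.

\begin{theorem}\label{th-liou}
Let $p>1$, let $h$ be locally H\"older continuous in $\R^N$, and let $v\in C(\R^N)$ be a bounded, nonnegative solution of \eqref{lim}. Then $v\equiv0$ in each of the following cases:
\begin{itemize}
\item[(a)] $h$ is affine and nonconstant and, if $D$ is a half-space, $\nabla h$ is not a positive multiple of $\nu_D$;
\item[(b)] $v\in L^1(\R^N)$ and $h(x)\ge-C(1+|x|)^{N(p-1)-2s}$.
\end{itemize}
\end{theorem}

For $D=\R^N$, case (a) is contained in \cite{BDGQ,CLZ}. We give a moving planes argument that also covers half-spaces. As in \cite{CLZ}, we divide by a slowly growing power.

\begin{proof}[Proof of case {\rm (a)}]
If $D=\R^N$ or $\nabla h\cdot\nu_D\le0$, let $e=\nabla h/|\nabla h|$. Otherwise let $e$ be the normalized component of $\nabla h$ parallel to $\p D$, which is nonzero by hypothesis. In both situations $D+te\subset D$ for $t\ge0$, $\beta:=\nabla h\cdot e>0$, and $h(x)-\beta\,x\cdot e$ is bounded above in $D$. After a rigid motion,
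$$e=e_N,\qquad h(x)\le\beta x_N\quad\text{in }D.$$
We write $x=(x',x_N)$ and $S=\sup v$.

\medskip\noindent{\bf Step 1}. For every $T$, $v$ is uniformly $C^s$ in $\{x_N\le T\}$.

\smallskip\noindent
By (R1) it is enough to bound $hv^p$ in $D\cap\{x_N\le T+2\}$. The upper bound is clear. Let $x_0\in D$ with $h(x_0)<0<v(x_0)$, and fix $\psi\in C_c^\infty(B_1)$ with $0\le\psi\le1=\psi(0)$. The function $v+S\psi(\cdot-x_0)$ has a global maximum at some $x_1\in B_1(x_0)$, and $v(x_1)\ge v(x_0)$. Hence $x_1\in D$ and $h(x_1)v(x_1)^p\ge-S\|\Ds\psi\|_\infty$. It follows that
$$|h(x_0)|v(x_0)^p\le\big(|\nabla h|-h(x_1)\big)v(x_1)^p\le C.$$

\medskip\noindent{\bf Step 2}. $v$ is nondecreasing in $x_N$.

\smallskip\noindent
Let $\sigma=s/2$ and
$$m(\tau)=\sup_{x'\in\R^{N-1},\ t>0}\frac{v(x',\tau-t)-v(x',\tau+t)}{t^\sigma}.$$
For $\tau$ in a bounded set, the quotient is at most $C\min\{t^\sigma,t^{-\sigma}\}$ in absolute value. Together with Step 1, this shows that $m$ is finite, nonnegative and continuous. We must prove that $m\equiv0$.

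Let $\zeta(t)=|t|^{\sigma}\operatorname{sign}t$. Then $\Ds\zeta(t)=c_\sigma t^{\sigma-2s}$ for $t>0$, with $c_\sigma>0$. Indeed, $t_+^s$ is $s$-harmonic in $(0,\infty)$, so its square root is strictly $s$-superharmonic there by concavity. Subtracting $t_-^\sigma$ only increases $\Ds$ on $(0,\infty)$.

Suppose $m=m(\tau)>0$ and put $x^\tau=(x',2\tau-x_N)$. The function
$$z(x)=v(x^\tau)-v(x)+m\zeta(\tau-x_N)$$
is odd under $x\mapsto x^\tau$ and nonnegative in $\Sigma=\{x_N<\tau\}$. There are $\de>0$ and points $\xi_j$ with $2\de\le\tau-\xi_{j,N}\le1/\de$ and $z(\xi_j)\to0$. Let $\e_j=z(\xi_j)+1/j$ and
$$z_j(x)=z(x)-\e_j\Big[\psi\Big(\frac{x-\xi_j}{\de}\Big)-\psi\Big(\frac{x^\tau-\xi_j}{\de}\Big)\Big].$$
The minimum of $z_j$ over $\Sigma$ is negative. It is attained at some $x_j\in B_\de(\xi_j)$, and $0\le z(x_j)<\e_j$. Since $z_j$ is odd and $|x_j-y|\le|x_j-y^\tau|$ for $y\in\Sigma$, we have $\Ds z_j(x_j)\le0$. Thus $\Ds z(x_j)\le C\e_j$.

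Along a subsequence, $\tau-x_{j,N}\to t>0$, $v(x_j)\to A$ and $v(x_j^\tau)\to B$, with $A-B=mt^\sigma>0$. For large $j$, the point $x_j$ therefore lies in $D$, and so does $x_j^\tau$. We use the equation at both points, together with $h(x_j^\tau)=h(x_j)+2\beta(\tau-x_{j,N})$ and $h(x_j)\le\beta x_{j,N}$. In the limit,
\begin{equation}\label{gap}
2\beta tB^p+c_\sigma t^{-2s}(A-B)\le\beta(\tau-t)(A^p-B^p).
\end{equation}
In particular $0<t<\tau$, so $m$ vanishes on $(-\infty,0]$.

If $\tau\le T$, the right-hand side of \eqref{gap} is at most $\beta TpA^{p-1}(A-B)$. The second term on the left then gives $A\ge c$ and $t\ge c$, since $t\le T$ and $A\le S$. The first one gives $B^p\le C(A-B)$. Hence
$$c\le A\le(A-B)+C(A-B)^{1/p},$$
and $m\ge m_0>0$, with $m_0$ independent of $\tau\le T$. So on $(-\infty,T]$ the continuous function $m$ takes no value in $(0,m_0)$, and it must vanish identically.

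\medskip\noindent{\bf Step 3}. Conclusion.

\smallskip\noindent
If $v\not\equiv0$, Step 2 gives a ball $B'\subset D$ such that $v\ge c$ on $B'+te_N$ for all $t\ge0$. Take $0\le\varphi\in C_c^\infty(B')$, $\varphi\not\equiv0$, and $\varphi_t=\varphi(\cdot-te_N)$. Then $\int hv^p\varphi_t=\int v\,\Ds\varphi_t\le C$. The left-hand side tends to $+\infty$ as $t\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of case {\rm (b)}]
Suppose $v\not\equiv0$. Then $v>0$ in $D$, because $\Ds v<0$ at any zero of $v$ in $D$. Choose a unit vector $e$ with $\overline{B}_R(3Re)\subset D$ for all large $R$. Take $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1$ and $\varphi=1$ in $B_{1/2}$, and put $\varphi_R(x)=\varphi(x/R-3e)$.

Let $t_R>0$ be the largest number such that $v\ge t_R\varphi_R$. Equality holds at some $y\in B_R(3Re)$, where $v(y)\le t_R$. The nonnegative function $v-t_R\varphi_R$ coincides with $v$ in $B_R$, so for large $R$
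$$cR^{-N-2s}\le-\Ds(v-t_R\varphi_R)(y)\le CR^{N(p-1)-2s}t_R^p+CR^{-2s}t_R.$$
That is, $c\le(R^Nt_R)^p+R^Nt_R$. Hence $\int_{B_{R/2}(3Re)}v\ge c$ for all large $R$, which contradicts $v\in L^1(\R^N)$.
\end{proof}

\section{A priori bounds}

In this section we prove Theorems \ref{th-bounds} and \ref{th-morse}. We begin with an integral bound. It is a form of the familiar fact that a nonnegative supersolution controls its own tail.

\begin{lemma}\label{lem-L1}
Under {\rm (H)}, every solution of \eqref{G} satisfies $\|u\|_*\le C$, where $C$ depends only on $N,s,p,\al,f,K,\Om$. In particular, $|g|\le C(1+u)$.
\end{lemma}

\begin{proof}
By (H1), $a\ge\frac1{2K}$ on a ball contained in $\Om$ whose radius depends only on the data. Let $\varphi\ge0$ be a standard bump function supported in this ball. On $\{\varphi=0\}$ we have $\Ds\varphi\le-2c(1+|x|)^{-N-2s}$ for some $c>0$. The set where $\Ds\varphi\ge-c(1+|x|)^{-N-2s}$ is thus a compact subset of $\{\varphi>0\}$, and so
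\begin{equation}\label{test}
\Ds\varphi\le C\varphi-c(1+|x|)^{-N-2s}\quad\text{in }\R^N.
\end{equation}
Testing \eqref{G} with $\varphi$, we get
\begin{equation}\label{L1}
c\|u\|_*\le\int\big(Cu-af(u)-g\big)\varphi\le\int\Big(C'(1+u)-\frac{u^p}{4K}\Big)\varphi\le C''.
\end{equation}
The bound for $g$ follows from (H3).
\end{proof}

Next we set up the rescaling. Let $u_k$ solve \eqref{G} with data $a_k$, $g_k$ satisfying (H) for the same $f$, $\al$ and $K$. We extend the $a_k$ to a bounded sequence in $C^\al(\R^N)$. Let $x_k\in\Om$ and $r_k>0$ satisfy
$$x_k\to x_0\in\Omb,\qquad r_k\to0,\qquad M_k:=u_k(x_k)\to\infty.$$
If $x_0\in\p\Om$, we assume that the $u_k$ are Dirichlet solutions, and that (B) holds when $\al>1$. Put $A_k=M_k^{p-1}r_k^{2s}$ and
$$v_k(y)=\frac{u_k(x_k+r_ky)}{M_k},\qquad h_k(y)=A_ka_k(x_k+r_ky).$$
We shall always check that
\begin{equation}\label{T}
(v_k-1)_+\to0\quad\text{locally uniformly and in the norm }\|\cdot\|_*.
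\end{equation}
Then, by (H2) and Lemma \ref{lem-L1},
\begin{equation}\label{resc}
\Ds v_k=h_k\,(v_k^p+o(1))+o(1)\quad\text{in }\Om_k:=r_k^{-1}(\Om-x_k),
\end{equation}
where the terms $o(1)$ are uniform on bounded sets. Along a subsequence, $\Om_k$ converges to a set $D$. Either $D=\R^N$, or $x_0\in\p\Om$ and $D$ is a half-space with $\nu_D=\nu(x_0)$.

\begin{lemma}\label{lem-limit}
Let $1<p<p_S$. Assume \eqref{T}, and that $h_k$ converges locally uniformly to a locally H\"older function $h$. Then a subsequence of $v_k$ converges locally uniformly in $\R^N$ to a solution $v$ of \eqref{lim} with $0\le v\le1=v(0)$.

Suppose moreover that $h$ is constant, or else that $h$ is affine, $\al>1$ and $\nabla h_k(0)\to\nabla h$. Then $h\equiv0$ and $v\equiv1$.
\end{lemma}

\begin{proof}
Local uniform convergence follows from (R1). By \eqref{T} we also have $\|v_k-v\|_*\to0$, so we can pass to the limit in \eqref{resc}. Since $v(0)=1$, we have $0\in D$.

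By (L), $h$ is not a positive constant. If it is a nonpositive constant, then $\Ds v(0)\le0$ at a global maximum. This forces $v\equiv1$ and $h\equiv0$.

Finally, let $h$ be affine and nonconstant. By Theorem \ref{th-liou}(a), $x_0\in\p\Om$ and $\nabla h=\lim A_kr_k\nabla a_k(x_k)$ is a positive multiple of $\nu(x_0)$. Hence $A_k\to\infty$, and
$$a_k(x_k)=\frac{h_k(0)}{A_k}\to0,\qquad\nabla a_k(x_k)-|\nabla a_k(x_k)|\,\nu(x_0)\to0.$$
As $a_k$ and $\nabla a_k$ are equicontinuous, this contradicts (B) at $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-bounds}]
We suppose that one of the two bounds fails along a sequence $u_k$, $a_k$, $g_k$, and we pass to subsequences freely.

\medskip\noindent{\bf Step 1}. There are $x_k$ and $r_k$ as above such that \eqref{T} holds and
\begin{equation}\label{half}
\frac1{|B_1|}\int_{B_1}v_k=\frac12,\qquad M_kr_k^N\le C.
\end{equation}

\noindent In case (i), let $x_k$ be a maximum point of $u_k$. The mean of $u_k$ over $B_r(x_k)$ tends to $M_k$ as $r\to0$ and to $0$ as $r\to\infty$. So it equals $M_k/2$ for some $r=r_k$. Lemma \ref{lem-L1} gives $M_kr_k^N\le C$, and \eqref{T} is trivial.

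In case (ii), take an open set $U$ with $\omega\subset U\Subset\Om$, and let $d=\dist(\cdot,\R^N\setminus U)$. Let $x_k$ maximize $d^Nu_k$ in $\overline U$, and put $d_k=d(x_k)$. Then $M_kd_k^N\to\infty$. The mean of $u_k$ over $B_{d_k}(x_k)$ is at most $Cd_k^{-N}=o(M_k)$. We can therefore choose $r_k<d_k$ satisfying \eqref{half}, and $r_k/d_k\to0$. With $R_k=d_k/(2r_k)$, we have $v_k(y)\le(1-r_k|y|/d_k)^{-N}\le2^N$ in $B_{R_k}$, and
$$\int_{|y|>R_k}\frac{v_k(y)}{|y|^{N+2s}}\,dy\le\frac{Cr_k^{2s}\|u_k\|_*}{M_kd_k^{N+2s}}\to0.$$
This proves \eqref{T}.

\medskip\noindent{\bf Step 2}. The weights $h_k$ converge.

\smallskip\noindent
Let $\ell_k$ be the Taylor polynomial of $h_k$ at $0$, of degree $0$ if $\al\le1$ and of degree $1$ if $\al>1$. Then
\begin{equation}\label{eta}
|h_k(y)-\ell_k(y)|\le C\eta_k|y|^\al,\qquad\eta_k:=A_kr_k^\al=(M_kr_k^N)^{p-1}\,r_k^{N(p_\al-p)}.
\end{equation}
The sequence $\eta_k$ is bounded, by \eqref{half} and $p\le p_\al$. Hence $h_k-\ell_k$ is bounded in $C^\al(B_R)$ for every $R$.

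We claim that $L_k=|\ell_k(0)|+|\nabla\ell_k|$ is bounded. If $L_k\to\infty$, then $h_k/L_k$ converges locally uniformly to an affine function $\ell\not\equiv0$. We may assume that $v_k^p\rightharpoonup w$ weakly$^*$ in $L^\infty_{\rm loc}(\R^N)$. For $\varphi\in C_c^\infty(D)$, the integrals $\int v_k\Ds\varphi$ are bounded. Testing \eqref{resc} with $\varphi/L_k$ thus gives $\int\ell w\varphi=0$. Since $\ell\neq0$ almost everywhere, $w=0$ almost everywhere in $D$. Also $w=0$ outside $\overline D$. But \eqref{half} and Jensen's inequality give $\int_{B_1}w\ge2^{-p}|B_1|$. This contradiction proves the claim.

Consequently $\ell_k$ converges, $\eta_k\to\eta\ge0$, and $h_k\to h$ locally uniformly, where $h$ is locally H\"older and $|h(y)|\le C(1+|y|)^\al$. Let $v$ be the limit provided by Lemma \ref{lem-limit}. Its mean over $B_1$ is $\frac12$.

\medskip\noindent{\bf Step 3}. Conclusion.

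\smallskip\noindent
If $\eta=0$, then $h=\lim\ell_k$. Lemma \ref{lem-limit} gives $v\equiv1$, which is impossible.

If $\eta>0$, then \eqref{half} and \eqref{eta} force $p=p_\al$ and $M_kr_k^N\ge c$. Therefore
$$\int_{\Om_k}v_k=\frac{\|u_k\|_{L^1(\Om)}}{M_kr_k^N}\le C,$$
and $v\in L^1(\R^N)$. Since $\al=N(p-1)-2s$, Theorem \ref{th-liou}(b) gives $v\equiv0$, again a contradiction.
\end{proof}

For exponents above $p_\al$ we need comparison functions. Given $0<\theta<N$ and points $y_1,\dots,y_m$, with $m\ge0$, set
\begin{equation}\label{W}
W(x)=1+\sum_{i=1}^m|x-y_i|^{-\theta}.
\end{equation}

\begin{lemma}\label{lem-W}
Suppose $|\bar x-y_i|\ge Lr$ for all $i$, and let $V(y)=W(\bar x+ry)/W(\bar x)$. As $L\to\infty$, $V\to1$ and $\Ds V\to0$ locally uniformly, and $\|V-1\|_*\to0$. These limits are uniform in $m$, $r$ and the points.
\end{lemma}

\begin{proof}
$V$ is a convex combination of $1$ and of functions $V_\xi(y)=|\xi|^\theta|y-\xi|^{-\theta}$ with $|\xi|\ge L$. It suffices to treat these. Clearly $V_\xi\to1$ locally uniformly. By homogeneity, $|\Ds V_\xi(y)|\le C|\xi|^\theta|y-\xi|^{-\theta-2s}$ for $y\ne\xi$. Outside $B_{|\xi|/2}(\xi)$ we have $V_\xi\le2^\theta$. Since $\theta<N$, this ball contributes at most $C|\xi|^{-2s}$ to $\|V_\xi\|_*$. The last limit follows by dominated convergence.
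\end{proof}

\begin{proof}[Proof of Theorem \ref{th-morse}]
By Theorem \ref{th-bounds} we may assume $p>p_2$, that is, $\theta:=\frac{2s+2}{p-1}<N$. The set $Z=\{a=0,\ \nabla a=0\}$ is finite, and lies in $\Om$ by (B). With $d=\min\{1,\dist(\cdot,Z)\}$, we have $|a|+|\nabla a|\ge c\,d$ in $\Omb$. Let $W$ be the function \eqref{W} with poles at the points of $Z$.

\medskip\noindent{\bf Step 1}. All Dirichlet solutions satisfy $u\le CW$.

\smallskip\noindent
Otherwise $\max u_k/W\to\infty$ along a sequence. Let $x_k$ be a point where this maximum is attained, and $d_k=d(x_k)$. Then $M_k^{p-1}d_k^{2s+2}\to\infty$. For large $k$ define $r_k\in(0,1)$ by
$$M_k^{p-1}r_k^{2s}\big(|a(x_k)|+r_k|\nabla a(x_k)|\big)=1.$$
It follows that $M_k^{p-1}r_k^{2s+1}d_k\le C$. Hence $r_k/d_k\to0$ and $A_kr_k^2\le Cr_k/d_k\to0$. Along a subsequence, $h_k$ thus converges in $C^1_{\rm loc}$ to an affine function $h$ with $|h(0)|+|\nabla h|=1$. Moreover $v_k(y)\le W(x_k+r_ky)/W(x_k)$, so \eqref{T} holds by Lemma \ref{lem-W}. This contradicts Lemma \ref{lem-limit}.

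\medskip\noindent{\bf Step 2}. Conclusion.

\smallskip\noindent
Suppose $M_k=u_k(x_k)=\max u_k\to\infty$, and let $r_k=M_k^{-1/\theta}$, so that $A_k=r_k^{-2}$. By Step 1, we may assume that $(x_k-z)/r_k$ converges for some $z\in Z$. After a translation, Lemma \ref{lem-limit} and Step 1 give a nontrivial $v$ with
$$\Ds v=Q(y)v^p=:F\quad\text{in }\R^N,\qquad0\le v\le C(1+|y|)^{-\theta},$$
where $Q(y)=\frac12D^2a(z)y\cdot y$. The functions $R^\theta v(Ry)$ solve the same equation and are bounded by $C|y|^{-\theta}$. Applying (R1) and, repeatedly, (R2) to them and to $v$, we get $|\nabla v|\le C(1+|y|)^{-\theta-1}$.

We have $|F|\le C(1+|y|)^{-\theta-2s}$, and $2\theta>N-2s$ because $p<p_S$. Thus $F\in L^{2N/(N+2s)}(\R^N)$. Also $v$ is the Riesz potential of $F$, since the difference is $s$-harmonic and vanishes at infinity. Consider
$$\Phi(t)=\int F(y)v(ty)\,dy=c\iint\frac{F(y)F(\xi)}{|ty-\xi|^{N-2s}}\,dy\,d\xi.$$
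The Riesz kernel is positive definite, so $\Phi(1)>0$. By symmetry $\Phi(1/t)=t^{N-2s}\Phi(t)$, whence $\Phi'(1)=-\frac{N-2s}2\Phi(1)$. On the other hand, the decay estimates allow us to differentiate under the integral and integrate by parts:
$$\Phi'(1)=\int Qv^p\,y\cdot\nabla v=-\frac{N+2}{p+1}\Phi(1).$$
Therefore $p+1=\frac{2(N+2)}{N-2s}$, which contradicts $p<p_S$.
\end{proof}

\section{Proof of Theorems \ref{th-main} and \ref{th-local}}

The bounds in Theorem \ref{th-main} follow from Theorem \ref{th-bounds}(i), applied with $\min\{\al,2\}$ or $\min\{\al,1\}$ in place of $\al$. It remains to construct the counterexamples. The first part of the construction is the same for $s<1$ and $s=1$.

Take distinct points $z_j\in\Omb$, converging to a point different from all of them. Let $E_j$ be closed balls with centers $z_j$ and radii $0<\rho_j\le\min\{1,\frac14\inf_{k\ne j}|z_j-z_k|\}$. Then $\dist(E_j,E_k)\ge\rho_j$ for $k\ne j$. Fix $\psi_j\in C_c^\infty(B_{\rho_j}(z_j))$ with $0\le\psi_j\le1$ and $\psi_j=1$ in $B_{\rho_j/2}(z_j)$. Our weights have the form
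\begin{equation}\label{weight}
a=\sum_{j}\phi_j-b,\qquad\phi_j=\e_j\psi_j,
\end{equation}
where $b\ge0$ is H\"older continuous in $\Omb$ and $b(z_j)=0$. The numbers $\e_j>0$ will be chosen last. We always require $\|\phi_j\|_{C^j}\le2^{-j}$, so that $\sum\phi_j\in C^\infty(\R^N)$.

Fix $\la<\la_1$ and put $\kappa=(\la_1-\la)/2$. On the space $X$ of functions in $H^s(\R^N)$ vanishing outside $\Om$ we use the equivalent norm given by
$$\|u\|^2=\int|(-\Delta)^{s/2}u|^2-\la\int u^2\ \ge\ 2\kappa\int u^2.$$
For each $k$ we penalize all the bumps except the $k$-th one:
\begin{equation}\label{pen}
\Ds u=\la u+(\phi_k-b)u^p+n_k(x,u)\quad\text{in }\Om,\qquad u\in X,
\end{equation}
where $n_k(x,t)=\min\big\{\sum_{j\ne k}\phi_j(x)t_+^p,\ \kappa t_+\big\}$.

\begin{lemma}\label{lem-mp}
Let $0<s\le1$ and let $p>1$ be subcritical. Suppose $0\le w\in X$ and $\int(\phi_k-b)w^{p+1}>0$. Then \eqref{pen} has a positive classical solution $u_k\in C(\R^N)$ with
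\begin{equation}\label{mp}
\e_k\|u_k\|_\infty^{p-1}\ge\kappa,\qquad\|u_k\|^2\le2\Big(\frac{\|w\|^{p+1}}{\int(\phi_k-b)w^{p+1}}\Big)^{\frac2{p-1}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $N_k(x,t)=\int_0^tn_k(x,\tau)\,d\tau$. Since $n_k/t$ is nondecreasing for $t>0$, we have $0\le2N_k\le tn_k\le\kappa t^2$. The functional
$$J(u)=\frac12\|u\|^2-\frac1{p+1}\int(\phi_k-b)u_+^{p+1}-\int N_k(x,u)$$
therefore satisfies $J(u)\ge\frac14\|u\|^2-C\|u\|^{p+1}$ and
$$J(u)-\frac{J'(u)u}{p+1}\ge\frac12\Big(\frac12-\frac1{p+1}\Big)\|u\|^2.$$
Palais--Smale sequences are thus bounded, and they are precompact because $p$ is subcritical. Also $J(tw)\to-\infty$ as $t\to\infty$. The mountain pass theorem gives a critical point $u_k$ with $0<J(u_k)\le\max_{t>0}J(tw)$. Dropping $N_k$ and computing the maximum, we obtain the second inequality in \eqref{mp}.

Testing with the negative part shows that $u_k\ge0$. Weak solutions of subcritical problems are bounded (see \cite{IMS} for $s<1$), hence H\"older continuous in $\R^N$ \cite{RS} and classical in $\Om$. The strong maximum principle gives $u_k>0$. Finally, testing with $u_k$,
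$$\kappa\int u_k^2\le\|u_k\|^2-\kappa\int u_k^2\le\e_k\|u_k\|_\infty^{p-1}\int u_k^2.\qedhere$$
\end{proof}

A function $w$ as in the lemma exists, because $\phi_k>b$ near $z_k$. Since $\la+\kappa<\la_1$,
\begin{equation}\label{sub}
\Ds u_k+bu_k^p\le\la_1u_k+\e_k\chi_{E_k}u_k^p\quad\text{in }\Om.
\end{equation}
Our task is to find numbers $T_j$, \emph{independent of the choice of the small numbers $\e_i$}, such that
\begin{equation}\label{goal}
u_k\le T_j\quad\text{in }E_j,\qquad\text{for all }k\ne j.
\end{equation}
Once this is done, we choose $\e_j$ with $\e_jT_j^{p-1}\le\kappa$. Then $n_k(x,u_k)=\sum_{j\ne k}\phi_ju_k^p$, so all the $u_k$ solve \eqref{P} with the same weight \eqref{weight}. By \eqref{mp}, $\|u_k\|_\infty\to\infty$.

\begin{proof}[Proof of Theorem \ref{th-local}]
Place all the balls $E_j$ in a compact subset of $\Om$. Let $b\ge0$ be a smooth function vanishing exactly on the closure of $\{z_j\}$. Then $b$ is bounded below by a positive constant near $\p E_j$. By \eqref{sub} and the Keller--Osserman interior estimate, $u_k\le C_j$ on $\p E_j$ for all $k\ne j$, with $C_j$ independent of the $\e_i$. Inside $E_j$ we have $-\Delta u_k\le\la_1u_k$, and $\la_1$ is smaller than the first eigenvalue of this ball. The maximum principle gives \eqref{goal}.
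\end{proof}

For $s<1$ there is no such local estimate. The next lemma replaces it, and it is the only place where the lower bound on $p$ is used. We assume, for some $\g>0$ and $c_0>0$, that
\begin{equation}\label{thick}
\big|\{b\ge c_0r^\g\}\cap B_r(x)\big|\ge c_0r^N\qquad\text{whenever }B_{2r}(x)\subset\Om.
\end{equation}

\begin{lemma}\label{lem-key}
Let $0<s<1$ and $p_\g<p<p_S$, and let $b\ge0$ be continuous in $\Omb$ and satisfy \eqref{thick}. Set $\theta=\frac{2s+\g}{p-1}<N$ and $q=\frac{2N}{N-2s}$. For every $C_0$ there is $C_*$ with the following property. Let $0<\de\le1$, let $E$ be a nonempty closed set, and let $0\le u\in C(\R^N)$ vanish outside $\Om$. Suppose that $u$ is locally $C^{2s+\beta}$ in $\Om$ for some $\beta>0$, and that
$$\Ds u+bu^p\le\la_1u+\de^\g\chi_Eu^p\quad\text{in }\Om,\qquad\int u^q\le C_0\de^{N-q\theta}.$$
Then $u(x)\le C_*\big(1+\dist(x,E)^{-\theta}\big)$.
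\end{lemma}

\begin{proof}
We may assume $u\not\equiv0$. All constants below are independent of $u$, $\de$ and $E$.

\medskip\noindent{\bf Step 1}. $M:=\max u\le C\de^{-\theta}$.

\smallskip\noindent
Let $u(x_0)=M$, and choose $r$ such that the mean of $u$ over $B_r(x_0)$ is $M/2$. Then $\Ds u(x_0)\ge cMr^{-2s}$ and $M^qr^N\le C\de^{N-q\theta}$. In terms of $H=M\de^\theta$, these inequalities give
$$cH^{2sq/N}\le c'(\de/r)^{2s}\le\la_1+H^{p-1}.$$
Since $2sq/N=p_S-1>p-1$, the number $H$ is bounded.

\medskip\noindent{\bf Step 2}. There are $T,c_1>0$ with the following property. Let $W$ be any function of the form \eqref{W}. If $t=\max u/W\ge T$ and the maximum is attained at $\bar x$, then
\begin{equation}\label{new}
\bar x\in E,\qquad|\bar x-y_i|\ge2\de\ \text{ for all }i,\qquad\int_{B_\de(\bar x)}u^q\ge c_1\de^{N-q\theta}.
\end{equation}

\noindent In this step $o(1)$ refers to $t\to\infty$, uniformly in everything else, including the number of poles. Define $r$ by $r^{-\theta}=u(\bar x)=tW(\bar x)$. By the form of $W$ and Step 1,
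$$r\le t^{-1/\theta},\qquad|\bar x-y_i|\ge t^{1/\theta}r,\qquad\de\le Cr.$$
This already gives the second assertion in \eqref{new} for large $t$. Let
$$v(y)=r^\theta u(\bar x+ry),\qquad V(y)=\frac{W(\bar x+ry)}{W(\bar x)},\qquad\tilde b(y)=\frac{b(\bar x+ry)}{r^\g}.$$
Then $v\le V$, $v(0)=V(0)=1$, and Lemma \ref{lem-W} applies to $V$. In $\widetilde\Om=r^{-1}(\Om-\bar x)$,
\begin{equation}\label{subv}
\Ds v+\tilde bv^p\le\la_1r^{2s}v+(\de/r)^\g\chi_E(\bar x+ry)\,v^p.
\end{equation}
Evaluating at the origin, we find
\begin{equation}\label{I}
I:=c_{N,s}\int\frac{V-v}{|y|^{N+2s}}\,dy=\Ds(v-V)(0)\le\Big(\frac\de r\Big)^\g\chi_E(\bar x)+o(1).
\end{equation}

We claim that $I\ge c$ for large $t$. Let $R\ge1$ be a constant to be fixed below. For large $t$ we have $\frac34\le V\le2$ in $B_{3R}$. If $B_{2R}\not\subset\widetilde\Om$, the smoothness of $\p\Om$ gives $|B_{3R}\setminus\widetilde\Om|\ge cR^N$. As $v=0$ on this set, $I\ge cR^{-2s}$.

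Suppose instead that $B_{2R}\subset\widetilde\Om$. Test \eqref{subv} with $\varphi\in C_c^\infty(B_{2R})$, where $0\le\varphi\le1$ and $\varphi=1$ in $B_R$. Since $|\Ds\varphi(y)|\le C_R|y|^{-N-2s}$,
$$-\int v\,\Ds\varphi=\int(V-v)\Ds\varphi-\int\varphi\,\Ds V\le C_RI+o(1).$$
Hence $\int_{B_R}\tilde bv^p\le C_2R^N+C_RI+o(1)$, with $C_2$ independent of $R$. On the other hand, $|\{v<\frac12\}\cap B_R|\le C_RI$. By \eqref{thick}, $\tilde b\ge c_0R^\g$ on a subset of $B_R$ of measure at least $c_0R^N$. Altogether,
$$2^{-p}c_0^2R^{N+\g}\le C_2R^N+C_R'I+o(1).$$
Fixing $R$ with $2^{-p}c_0^2R^\g\ge C_2+2$, we get $C_R'I\ge1$ for large $t$. The claim is proved.

Now \eqref{I} shows that $\bar x\in E$ and $r\le C\de$ for large $t$. Since $\de\le Cr$, it also shows that $I\le C$. The mean of $V-v$ over $B_\rho$ is at most $C\rho^{2s}I$. So we can fix a small $\rho>0$ for which $\rho r\le\de$ and the mean of $v$ over $B_\rho$ is at least $\frac12$. Then $\int_{B_\de(\bar x)}u^q\ge cr^{N-q\theta}$. As $r$ and $\de$ are comparable, \eqref{new} follows.

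\medskip\noindent{\bf Step 3}. Selection of the poles.

\smallskip\noindent
Start with $W=1$. As long as $\max u/W\ge T$, add a maximum point of $u/W$ to the list of poles. By \eqref{new}, all poles lie in $E$, the balls $B_\de(y_i)$ are disjoint, and each of them contributes at least $c_1\de^{N-q\theta}$ to $\int u^q$. The process stops after $m\le C_0/c_1$ steps. At that moment $u\le TW\le T\big(1+m\dist(\cdot,E)^{-\theta}\big)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{th-main}]
We use two choices of $b$ and $z_j$.

\smallskip\noindent{\it Case (a)}: $p>p_{\min\{\al,2\}}$. If $\al\ge2$, let $\g=2$. Otherwise choose $\g\in(\al,2)$ with $p>p_\g$. We may assume $\overline B_{3R}\subset\Om$ for some $R>0$. Take the $z_j$ on the $x_N$ axis, with $E_j\subset B_R$, and let $b(x)=|x'|^\g+b_0(x)$. Here $b_0\ge0$ is smooth, vanishes in $B_{2R}$ and is positive on $\p\Om$. Then $a\in C^\al(\Omb)$ and $a<0$ on $\p\Om$. Condition \eqref{thick} holds because $N\ge2$.

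\smallskip\noindent{\it Case (b)}: $p>p_1$, and boundary zeros are allowed. Let $\g=1$ and $z_j\in\p\Om$, and let $b\in C^\infty(\Omb)$ be comparable to $\dist(\cdot,\p\Om)$. Then $a\in C^\infty(\Omb)$ and \eqref{thick} is clear.

\smallskip
These two cases cover all the counterexamples asserted in the theorem. In both of them $a$ is positive near each $z_j$, and $b(x)\le C|x-z_j|^\g$ with $C$ independent of $j$. Write $\e_j=\de_j^\g$ and require $\de_j\le\rho_j/2$. There is then $c>0$, independent of $k$ and of the $\de_j$, such that $\phi_k-b\ge\de_k^\g/2$ on a ball of radius $c\de_k$ contained in $\Om$. Apply Lemma \ref{lem-mp}, taking for $w$ a fixed bump function rescaled to this ball. We have
$$\|w\|^2\le C\de_k^{N-2s},\qquad\int(\phi_k-b)w^{p+1}\ge c\,\de_k^{N+\g}.$$
Thus \eqref{mp} gives $\|u_k\|^2\le C\de_k^{N-2s-2\theta}$. By Sobolev's inequality, $\int u_k^q\le C_0\de_k^{N-q\theta}$, with $C_0$ independent of $k$ and of the $\de_j$. In view of \eqref{sub}, Lemma \ref{lem-key} applies with $E=E_k$ and $\de=\de_k$. It yields \eqref{goal} with $T_j=C_*(1+\rho_j^{-\theta})$, which finishes the proof.
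\end{proof}

\section{Proof of Theorem \ref{th-exist}}

With the bounds at hand, both parts follow by well-known arguments.

\begin{proof}[Proof of {\rm (i)}]
By \cite[Lemma 4]{BDGQ}, for every H\"older weight and every $p>1$ there is an unbounded continuum of positive solutions of \eqref{P} in $\R\times C(\Omb)$ bifurcating from $(\la_1,0)$. Testing \eqref{P} with the function $\varphi$ of \eqref{test} gives $\la\int u\varphi\le C\int u\varphi$. So $\la$ is bounded above on the continuum. By Theorem \ref{th-bounds} or Theorem \ref{th-morse}, it cannot also be bounded below. By connectedness, it takes every value smaller than $\la_1$.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
We use the fixed point index in the nonnegative cone $P$ of $C(\Omb)$, as in \cite{dFLN}. Consider Dirichlet solutions of \eqref{G} with $g=G(u)+\tau$, $\tau\ge0$. The computation \eqref{L1} gives $\tau\int\varphi\le C$, so there are none for some $\tau=\tau_0$. For $0\le\tau\le\tau_0$, our bounds give $\|u\|_\infty<M$ for some $M$.

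Choose $L>0$ such that $Lu+af(u)+G(u)\ge0$ whenever $u\in P$ and $\|u\|_\infty\le M$. For such $u$ set
$$T_\tau u=\big(\Ds+L\big)^{-1}\big(Lu+af(u)+G(u)+\tau\big),$$
with zero exterior data. This is a compact homotopy with values in $P$. It has no fixed points of norm $M$, and none at all for $\tau=\tau_0$. Hence $T_0$ has index $0$ in $\{u\in P:\|u\|_\infty<M\}$.

If $u=tT_0u$ with $0\le t\le1$, then testing with $u$ gives
$$(\la_1+L)\int u^2\le(\la+L+o(1))\int u^2\qquad\text{as }\|u\|_\infty\to0.$$
So small solutions of this equation vanish, and $T_0$ has index $1$ in a small ball of $P$. Therefore $T_0$ has a nontrivial fixed point. It is positive in $\Om$ by the strong maximum principle.
\end{proof}

\end{document}
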